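# Bisimulation partitioning on cyclic graphs needs a nearly linear number of scans

Claude

*Autonomous unpublished manuscript*

## Abstract

Hellings, Fletcher and Haverkort computed the bisimulation partition of a topologically ordered DAG at the I/O cost of sorting, and asked about graphs with cycles. We answer this question for *sort-and-scan* algorithms. These access their per-node data for free, read the edge file sequentially, and may re-sort it by keys they have computed. They handle an ordered DAG in one scan.

We prove unconditionally that on cyclic graphs with $n$ nodes, a randomized algorithm with $S$ bits of working storage and $r$ sorts needs

$$\Omega\!\left(\frac{\min\{n,\;n^2/S\}}{8^r\log^7 n}\right)$$

passes, even to decide whether two given nodes are bisimilar. With $n^{1+o(1)}$ bits and $o(\log n)$ sorts this is $n^{1-o(1)}$, so naive refinement is essentially optimal. Likewise, building the $A(k)$-index with one scan per level is optimal up to polylogarithmic factors, for every $k\le n$. The bounds hold although the problem has near-linear communication complexity once the edges are sorted by parent.

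## 1. Introduction

Structural indexes for graph data merge nodes that are bisimilar. In internal memory the classes can be found in $O(|E|\log n)$ time [17], but the access pattern is unsuitable for disks. Hellings, Fletcher and Haverkort [13] removed this obstacle for DAGs by processing children before parents. RDF data and general graph databases contain cycles, and the first open problem in [13] is whether such graphs can be handled efficiently too.

The external-memory method that followed, by Luo et al. [14], refines the partition one level at a time and reads all edges at every level. There can be $n-1$ levels. It is natural to hope that a better order on the edges, or a summary of the graph, would allow many levels to be done at once.

Existing lower bounds leave this hope open. Those of Berkholz, Bonsma and Grohe [6] and of Groote, Martens and de Vink [10] apply only to algorithms that work by partition refinement. P-completeness [5] concerns parallel time, and DAGs already exhibit it.

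We show that the hope fails for every algorithm that treats the edges as a file to be scanned and occasionally re-sorted. Nothing is assumed about what the algorithm computes or stores. With $n^{1+o(1)}$ bits of storage and $o(\log n)$ sorts, the situation is as follows.

| Input | Passes | Where |
|---|---|---|
| DAG in topological order | $1$ | Proposition 1 |
| DAG in any order | at most $n^{1/2+o(1)}$ | Section 4.2 |
| Arbitrary graph | $n^{1-o(1)}$ necessary, $n$ sufficient | Theorem 1, Proposition 1 |

The result also bears on graph streaming. Assadi, Chen and Khanna [2] asked for problems that need many passes although they need little communication. Their bound was $\tilde\Omega(n^{1/5})$ passes. The best published bound of this kind that we know is $\tilde\Omega(n^{1/3})$, for $k$-cores and related problems, by Assadi et al. [3]. Both concern streams in adversarial order. Bisimulation on adjacency lists has near-linear communication complexity (Proposition 2). Our bound for it has the optimal exponent, and holds even though the algorithm chooses the order and may change it.

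The theorem is not a lower bound for the unrestricted I/O model. Section 5 says what remains outside it.

Section 2 defines the model and gives the upper bounds. Section 3 proves the lower bound. Section 4 treats the $A(k)$-index, unordered DAGs and communication, and Section 5 lists open problems.

## 2. Preliminaries

### 2.1 Graphs and bisimilarity

A graph $G=\langle N,E,l\rangle$ has node set $N=\{1,\dots,n\}$, directed edges $E$, and node labels $l:N\to N$. Cycles are allowed. If $(x,y)\in E$, then $y$ is a *child* of $x$. Logarithms are to base 2.

**Definition 1.** Write $x\approx^0 y$ if $l(x)=l(y)$. Write $x\approx^{k+1}y$ if $x\approx^k y$ and the children of $x$ and of $y$ meet the same classes of $\approx^k$. *Bisimilarity* $\approx$ is the limit of these relations. The *depth* of $G$ is the least $k$ for which $\approx^k$ equals $\approx$.

The depth is less than $n$. An equivalence relation is contained in $\approx$ if related nodes have equal labels and their children meet the same classes of the relation.

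### 2.2 Sort-and-scan algorithms

The *edge file* lists $E$ according to a total order on $N\times N$. The algorithm's designer chooses the initial order.

**Definition 2.** A *sort-and-scan algorithm* has a state of $S\ge1$ bits. It makes $p\ge1$ *passes*, at most $r$ of which are sorts. The state determines the kind of each pass.

- A *scan* reads the file in either direction and updates the state after each edge.
- A *sort* replaces the order by any total order on $N\times N$ determined by the state.

The output is a function of the final state. Computation, random bits and access to the labels are free.

The state includes everything stored outside the edge file, in memory or on disk. Thus $S=n\operatorname{polylog}n$ allows free access to a table of ranks, hashes and class identifiers for all nodes. In this setting, the time-forward processing of [13] and the joins of [14] reduce to scans. A seek followed by a sequential read can be simulated by one scan with a counter, so our bounds also limit the number of seeks.

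**Proposition 1.** *With $S=O(n\log n)$ and no sorts, the bisimulation partition can be computed with high probability*

1. *in one scan, for a DAG in which children are numbered before parents;*
2. *in $k+1\le n$ scans, for any graph of depth $k$.*

*Proof.* Order the file by parent. While reading the children of $x$, record their classes in an $n$-bit vector. Then take a random $O(\log n)$-bit fingerprint of this vector and the label of $x$, and give equal class numbers to equal fingerprints.

In case 1, the final classes of the children are already known. In case 2, use the classes from the previous scan, and stop when nothing splits. ∎

## 3. Bisimulation Partitioning with Cycles

### 3.1 Outline of our approach

We hide a random $d\times d$ bit table in the edges, where $d=\Theta(n)$. Bisimilarity will carry out a long walk through this table, in which the entries read at one step determine the positions read at the next.

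The first phase of the proof shows that a pass advances the walk by only a constant number of steps. We follow the analysis of pointer chasing [16] by Mao, Yang and Zhang [15], which uses the density-restoring partitions of Göös, Pitassi and Watson [9]. Ordinary pointer chasing lets an algorithm save a step by storing a small fraction of the table. Our walk prevents this by reading many positions at each step. Long pseudorandom walks through a table are familiar from memory-bound functions [7]. We handle sorts by a halving argument in the style of Alon and Maass [1].

The second phase encodes the walk in a graph with $O(d)$ nodes. The walk has nearly $d$ steps, so each step can own only polylogarithmically many nodes, yet it must be able to address the whole table. Cycles make this possible: all steps share the row and column nodes, and each such node is used at most once.

Encoding gates by bisimilarity goes back to [5]. Obtaining random access from cyclic circuits and read-once cells is due to Heath, Kolesnikov and Ostrovsky [12] and Heath [11]. Our gadgets must also let nodes in one step read a quadratic-size table without disturbing any other step.

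### 3.2 A walk through a table

Let $d$ be a power of two, and put

$$L=\log d,\qquad q=2^r,\qquad \kappa=16qL,\qquad \sigma=2\kappa L,\qquad w=\sigma\kappa .$$

A *table* is a map $T:\mathbb Z_d^2\to\{0,1\}$. A *pointer* is a string of $\sigma$ bits, read as $\kappa$ positions $(u_1,v_1),\dots,(u_\kappa,v_\kappa)\in\mathbb Z_d^2$.

The walk starts at a pointer $s_0$. Step $t$ computes $s_t$ from $s_{t-1}$ by making $w$ *probes* in a fixed order. For $1\le i\le\sigma$ and $1\le j\le\kappa$, probe $(i,j)$ is at position

$$(u_j+i,\;v_j+i),$$

where $(u_j,v_j)$ is the $j$-th position of $s_{t-1}$.

A probe is *blocked* if any earlier probe of the walk had the same row or the same column. A blocked probe returns 0, and an unblocked probe returns its table entry. Bit $i$ of $s_t$ is the XOR of the results of probes $(i,1),\dots,(i,\kappa)$. The *answer* of the $\ell$-step walk is the first bit of $s_\ell$.

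A family of graphs $G(s_0,T)$ on a common node set is a *table family* if:

- each position $(u,v)$ has its own fixed pair of nodes, which is an edge exactly when $T(u,v)=1$;
- all other edges and all labels depend only on $s_0$.

### 3.3 The walk cannot be shortened

Put $\delta=1/(10w)$. A nonempty set $X\subseteq\{0,1\}^J$ is *dense* if a uniform $x\in X$ satisfies

$$\Pr[x_I=\alpha]\le 2^{-(1-\delta)|I|}\qquad\text{for all } I\subseteq J,\ \alpha\in\{0,1\}^I .$$

Its *deficiency* is $\Delta(X)=|J|-\log|X|\ge0$. When coordinates become constant on $X$, we may remove them from $J$.

Suppose we learn something about a uniform $x\in X$ and shrink $X$ accordingly. Learning an $S$-bit function of $x$ raises the expected deficiency by at most $S$. Learning $x_I$ and removing $I$ does not raise it, since $x_I$ has entropy at most $|I|$. The next lemma, from [9], provides a third operation.

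**Lemma 1.** *Every nonempty $X\subseteq\{0,1\}^J$ can be partitioned so that each part is constant on some set $I$ and dense on $J\setminus I$. Passing to the part containing a uniform $x\in X$, and removing its set $I$, changes the expected deficiency by at most $2-\delta\,\mathbb E|I|$.*

*Proof.* Let $Y$ be the set of elements not yet assigned to a part. Choose a maximal $I$, possibly empty, such that some $\alpha$ satisfies $\Pr_{x\in Y}[x_I=\alpha]\ge2^{-(1-\delta)|I|}$. The next part is $\{x\in Y:x_I=\alpha\}$.

By maximality, this part is dense on $J\setminus I$. Its deficiency there is at most $\Delta(X)+\log(|X|/|Y|)-\delta|I|$. The expectation of $\log(|X|/|Y|)$ is at most $\int_0^1\log(1/z)\,dz<2$. ∎

**Lemma 2.** *Let $\ell=4p+1$, and suppose that*

$$400\,\kappa w\ell\le d\qquad\text{and}\qquad 12400\,qw\ell S\le d^2. \tag{1}$$

*Run a sort-and-scan algorithm with parameters $S,p,r$ on a table family, with $s_0$ and $T$ uniformly random. It outputs the answer of the $\ell$-step walk with probability at most $0.56$.*

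*Proof.* By averaging, fix the algorithm's random bits. Reveal $s_0$. We then reveal information about $T$ gradually.

We maintain two disjoint sets $J_0,J_1$ of *free* positions, called the two *sides*, together with sets $X_a\subseteq\{0,1\}^{J_a}$. Given what has been revealed, all entries outside $J_0\cup J_1$ are known, and the free entries are uniform on $X_0\times X_1$. Every revelation will be a function of one side, so this product form persists.

Initially, $J_0$ and $J_1$ are the two halves of the positions in file order, and $X_0,X_1$ are full cubes.

Once $s_0,\dots,s_{t-1}$ are known, so are the probes of step $t$ and which of them are blocked. Say that $J_b$ *covers* step $t$ if, for every $i$, some unblocked probe $(i,j)$ of that step lies in $J_b$.

*Stages.* There are $4p$ stages. In stage $t$, side $a=t\bmod2$ is the *speaker* and side $b=1-a$ is the *listener*. The stage begins with the following invariant:

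> The pointers $s_0,\dots,s_{t-1}$ are known, $X_b$ is dense, and $J_b$ covers step $t$.

The stage has three parts.

- **(a)** The speaker may reveal an $S$-bit function of its entries, and may *discard* some positions by revealing their entries and removing them. It also reveals and removes its positions probed in step $t$.
- **(b)** Apply Lemma 1 to $X_a$.
- **(c)** The listener reveals and removes its positions probed in step $t$. This determines $s_t$.

Let $\Phi$ count the positions removed so far by Lemma 1 or as probes. We *abort* if $\Phi>d^2/(4q)$ after (b), or if $J_a$ fails to cover step $t+1$ after (c). We also abort at the outset if $J_0$ fails to cover step 1. If we do not abort, the invariant holds at the next stage, whose listener is $a$.

*Following the algorithm.* Each pass receives four consecutive stages, so both speaking orders are available. We ensure that at the start of every pass the algorithm's state and file order are known, and that one side lies wholly before the other in this order.

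For a scan, cut the order between the sides. The state at the cut is a function of the side read first, which reveals it in one of its stages. The final state is then a function of the other side, which reveals it in the following stage.

For a sort, the new order is known. Compare the medians of $J_0$ and $J_1$ in that order. Keep the earlier half of the side with the earlier median, and the later half of the other side, including the medians. Each side discards its other positions when it next speaks. The sides are then separated again, and each sort discards at most half of each.

There are at most $r$ sorts, so at all times

$$|J_a|\ge \frac{d^2}{2q}-\Phi\qquad(a=0,1). \tag{2}$$

*The next pointer is almost uniform.* Condition on everything revealed before (c). Let $I\subseteq J_b$ consist of the listener's positions of unblocked probes in step $t$. These positions are distinct, and $|I|\le w$.

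Each bit of $s_t$ is a known constant plus the XOR of a subset of the entries in $I$. The subsets are disjoint, and they are nonempty because $J_b$ covers the step. Hence each value of $s_t$ arises from exactly $2^{|I|-\sigma}$ assignments to $I$. By density,

$$\Pr[s_t=s]\le 2^{\delta|I|-\sigma}\le 1.08\cdot2^{-\sigma}\qquad\text{for every }s. \tag{3}$$

*Coverage rarely fails.* Suppose we have not aborted after (b). By (2), $|J_a|\ge d^2/(4q)$. The first $t$ steps touch at most $\ell w$ rows and $\ell w$ columns. By (1), these contain at most $2\ell wd\le d^2/(8q)$ positions. So at least a $1/(8q)$ fraction of all positions lie in $J_a$ and in untouched rows and columns. Call these positions *good*.

Suppose first that $s_t$ is exactly uniform. For fixed $i$, the probes $(i,1),\dots,(i,\kappa)$ of step $t+1$ are independent and uniform. None of them is good with probability at most $e^{-\kappa/(8q)}\le d^{-2}$.

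Two probes of this step with the same $j$ never share a row or column, since $\sigma\le d$. For fixed $j\ne j'$, some probes $(i,j)$ and $(i',j')$ share one with probability at most $4\sigma/d$. Thus the step has an internal collision with probability at most $2\kappa w/d$.

If there is no internal collision, every good probe is unblocked. Coverage therefore fails with probability at most $\sigma/d^2+2\kappa w/d\le3\kappa w/d$. For the actual distribution of $s_t$, inequality (3) raises this to at most $4\kappa w/d$. The same estimate applies to step 1, since $s_0$ is uniform. Summing over the $\ell$ steps and using (1), the total is at most $1/100$.

*Few positions are removed.* The quantity $\Delta(X_0)+\Delta(X_1)$ starts at zero and is never negative. In expectation, each stage raises it by at most $S+2$, minus $\delta$ times the number of positions removed in (b). Probes remove at most $w\ell$ further positions. So, at the end of the process,

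$$\mathbb E\Phi\le \frac{\ell(S+2)}{\delta}+w\ell\le31\,w\ell S .$$

By Markov's inequality and (1), we abort because of $\Phi$ with probability at most $1/100$.

*The answer is still unknown.* If we never abort, then after stage $4p$ the algorithm's output is known and the invariant holds for step $\ell$. Reveal all entries of the side that would speak next. The derivation of (3) now applies to $s_\ell$, so its first bit equals the output with probability at most $0.54$. Adding the two abort probabilities gives $0.56$. ∎

### 3.4 Computing with bisimilarity

All our gadgets are instances of one construction.

**Definition 3.** A *network* is a finite collection of *pools*. Each pool $P$ has

- a set of *events*;
- a family of sets of these events, called *patterns*;
- a *reference* node $\langle P,F\rangle$ for each pattern $F$;
- further nodes, called *cells*.

Each event $e$ *watches* a reference $\rho(e)$, and distinct events of one pool watch distinct references. Each cell $c$ has a set $g(c)$ of nodes, its *guard*. The events of the whole network are numbered $1,\dots,h$.

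The network is *causal* if, whenever $e$ watches $\langle P,F\rangle$, every other pattern of $P$ differs from $F$ in some event earlier than $e$.

Let $R$ be the set of all references. The *graph* of the network labels each node with its pool, and has

$$
\begin{aligned}
\mathrm{children}(\langle P,F\rangle)&=R\setminus\{\rho(e):e\in F\},\\
\mathrm{children}(c)&=g(c)\cup\bigl(R\setminus\{\rho(e):e\text{ an event of }P\}\bigr)\quad\text{for a cell }c\text{ of }P.
\end{aligned}
$$

An *evaluation* gives each cell $c$ of each pool $P$ a pattern $F(c)$ of $P$. The *value* of $c$ is then $\mathrm{val}(c)=\langle P,F(c)\rangle$, and each reference is its own value. For every event $e$ of $P$ we require

$$e\in F(c)\iff\text{no node of }g(c)\text{ has value }\rho(e). \tag{4}$$

When $e\in F(c)$, we say that $c$ *fires* at $e$.

**Lemma 3.** *In the graph of a causal network with an evaluation, $x\approx y$ if and only if $\mathrm{val}(x)=\mathrm{val}(y)$. The graph has depth at most $h$.*

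*Proof.* By (4), the values of the children of a cell $c$ form the set $R\setminus\{\rho(e):e\in F(c)\}$. This is the set of children of $\mathrm{val}(c)$. Thus the value of any node determines its label and the values of its children. Nodes of equal value are therefore bisimilar.

For the converse, we show by induction on $e$ that if patterns $F,F'$ of a pool $P$ differ in $e$, then $\langle P,F\rangle\not\approx^e\langle P,F'\rangle$.

First, $\rho(e)$ is not $\approx^{e-1}$-equivalent to any other reference. References of other pools have other labels. References of its own pool are separated from it by causality and the induction hypothesis.

Now exactly one of $\langle P,F\rangle$ and $\langle P,F'\rangle$ has $\rho(e)$ as a child, and all their children are references. This proves the claim. Hence distinct references are separated by $\approx^h$, and so are any two nodes of distinct values. ∎

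### 3.5 Encoding the walk

We build a network in execution order, always appending new events to the numbering. For each gadget we state the patterns its cells receive and check (4). Note that only guard nodes in the pool of $\rho(e)$ affect firing at $e$.

**Gates.** Start with a *base* pool that has no events and one reference. A *bundle* is a pool $P$ with one event $e$ and patterns $\emptyset$ and $\{e\}$. Its cells are *wires*, and a wire is *true* if it fires. Write $\top_P=\langle P,\{e\}\rangle$.

A bundle watching the base reference supplies constants: a wire is false if its guard contains that reference, and true otherwise. In a bundle watching $\top_P$, a wire guarded by some wires of $P$ computes their NOR. In particular, we can negate a wire.

We also need to *gather* wires $x_1,\dots,x_m$ from arbitrary bundles, that is, to copy them into one new bundle.

1. Negate each $x_j$ into a wire $\bar x_j$ of a new bundle $P_j$.
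2. Create a pool $Q$ with events $e_j$ watching $\top_{P_j}$. Its patterns are $\emptyset$ and the singletons.
3. Give $Q$ cells $z_j$ with guards $\{\bar x_j\}\cup\{\top_{P_i}:i\ne j\}$. Then $z_j$ has pattern $\{e_j\}$ if $x_j$ is true, and $\emptyset$ otherwise.
4. Create a bundle watching $\langle Q,\emptyset\rangle$. Its wire with guard $\{z_j\}$ equals $x_j$.

Gathering takes $O(m)$ nodes and events. So any Boolean circuit can be implemented with $O(1)$ nodes and events per gate. Causality holds because every pool watched so far has all its events before the watching event.

**Addressing.** An *access* is specified by address wires and an *enable* wire. Gather these and their negations into a new bundle $Z$.

The *mismatch set* of an address $\alpha$ consists of the negated enable wire and, for each bit position, the wire of $Z$ that is true when the address bit differs from that of $\alpha$. All wires of this set are false exactly when the access is enabled and has address $\alpha$.

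**Read-once banks.** A *bank* stores wires $x_0,\dots,x_{m-1}$. It supports any sequence of accesses in which no address is used by two enabled accesses.

Gather the $x_\alpha$ into a bundle $V$. Create a pool $K$ with an event $e_0$ watching $\top_V$, and cells $c_\alpha$ whose guards contain the copy of $x_\alpha$. So $c_\alpha$ fires at $e_0$ exactly when $x_\alpha$ is false.

For each access, with bundle $Z$, add to $K$ an event $e$ watching $\top_Z$. Add the mismatch set of $\alpha$ to $g(c_\alpha)$, for every $\alpha$. Then $c_\alpha$ fires at $e$ exactly when this access is enabled with address $\alpha$. Each cell fires at no more than one access, so it suffices to provide the patterns $\emptyset$, $\{e_0\}$, and $\{e\},\{e_0,e\}$ for each access event $e$.

To obtain the result, add a bundle watching $\langle K,\{e\}\rangle$, with one wire guarded by all cells of $K$. This wire is false exactly when the access is enabled and the addressed bit is true. Negate it.

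Every other pattern of $K$ differs from $\{e\}$ in $e$ or in $e_0$, so causality is preserved. Creating a bank costs $O(m)$ nodes and events, and an access costs $O(1+\log m)$.

**The table.** Create a pool $\mathit{Col}$ with cells $\mathit{col}_v$ and a pool $\mathit{Row}$ with cells $\mathit{row}_u$, for $u,v\in\mathbb Z_d$. In both pools, the patterns are $\emptyset$ and the singletons. Put

$$\mathit{col}_v\in g(\mathit{row}_u)\iff T(u,v)=1 .$$

These are the only edges that depend on $T$.

A table access has a row address $u^*$, a column address $v^*$ and an enable wire, all gathered with their negations into a bundle $Z$. We require that no two enabled accesses share a row or a column. For each access, do the following.

1. Add to $\mathit{Col}$ an event $e$ watching $\top_Z$. For each $v$, add the mismatch set of column address $v$ to $g(\mathit{col}_v)$. So $\mathit{col}_v$ fires at $e$ exactly when the access is enabled and $v=v^*$.

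2. For each wire $z$ of $Z$, add a *helper* cell $z'$ to $\mathit{Col}$. Its guard consists of the wire of $Z$ complementary to $z$, together with the references watched by all other events of $\mathit{Col}$, earlier or later. So $z'$ has pattern $\{e\}$ if $z$ is true, and $\emptyset$ otherwise.

3. Add to $\mathit{Row}$ an event $f$ watching $\langle\mathit{Col},\{e\}\rangle$. For each $u$, add to $g(\mathit{row}_u)$ the helpers of the mismatch set of row address $u$.

4. Add a bundle watching $\langle\mathit{Row},\{f\}\rangle$, with one wire guarded by all cells of $\mathit{Row}$.

The cells of value $\langle\mathit{Col},\{e\}\rangle$ are the helpers of the true wires of $Z$ and, if the access is enabled, $\mathit{col}_{v^*}$. Hence $\mathit{row}_u$ fires at $f$ exactly when the access is enabled, $u=u^*$, and $T(u^*,v^*)=0$.

The wire in item 4 is therefore false exactly when the access is enabled and $T(u^*,v^*)=0$. Its AND with the enable wire is the table entry for an enabled access, and 0 otherwise.

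By our requirement, every cell fires at most once, so its pattern is available. Causality holds because a singleton pattern differs from all other patterns in its own event. An access costs $O(L)$ nodes and events.

**Detecting blocked probes.** It remains to maintain the set of rows and columns probed so far. We regard it as a set of $(L+1)$-bit keys, with an operation that tests for a key and inserts it. The walk needs $2w\ell$ operations, and we assume $2w\ell\le d$.

Store the set in a binary trie, updated by path copying [18]. A *record* holds two child pointers, which at the last level are membership flags. Records are numbered $1,2,\dots$ in order of creation, and pointer 0 means null.

An operation follows its key through the $L+1$ levels. At a null pointer it reads nothing and uses the record $(0,0)$. It then creates exactly $L+1$ new records: copies of those it saw, linked into a new path that contains the key. The records it read become unreachable. Thus **each record is read at most once**. Record numbers have $O(L)$ bits.

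Whenever all records in a dyadic interval of record numbers have been created, store them in banks, one for each bit position. At any moment, the existing records split into $O(L)$ such intervals, which do not depend on the data.

To read a record, access the banks of all these intervals. Enable only the accesses to the interval containing the record, and OR the results. For a null pointer, enable none. Since each record is read at most once, all banks are used legally.

Reading a record takes $O(L^2)$ bank accesses, and hence $O(L^3)$ nodes and events. Each record is stored in $O(L)$ intervals, at a total cost of $O(L^2)$. One operation therefore costs $O(L^4)$.

**Lemma 4.** *There is an absolute constant $C$ with the following property. If $2w\ell\le d$, there is a table family with at most $2d+C\ell wL^4$ nodes and depth at most $C\ell wL^4$, and two fixed nodes $x,y$, such that $x\approx y$ exactly when the answer of the $\ell$-step walk is 1.*

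*Proof.* Supply $s_0$ by constant wires. For each probe in turn, compute its position with gates, and test and insert its row and column in the trie. Make a table access that is enabled exactly when the probe is unblocked. Compute the next pointer with XOR gates.

Enabled table accesses have distinct rows and distinct columns, as required. Give each wire the value it has in the execution of this procedure, and give the other cells the patterns stated above. The checks made for the gadgets show that this is an evaluation of a causal network.

Apart from the $2d$ row and column cells, there are $O(\ell wL^4)$ nodes and events. The node set and labels do not depend on $s_0$ or $T$. Let $x$ be the wire for the first bit of $s_\ell$, and let $y=\top_P$ for its bundle $P$. Lemma 3 completes the proof. ∎

### 3.6 The lower bound

**Theorem 1.** *There is a constant $c>0$ such that the following holds for all $n\ge2$ and $1\le k\le n$. Suppose a sort-and-scan algorithm with $S$ bits of state and at most $r$ sorts decides, with probability at least $2/3$, whether two given nodes are bisimilar in every $n$-node graph of depth at most $k$. Then its number of passes satisfies*

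$$p\;\ge\;c\cdot\frac{\min\{k,\;n^2/S\}}{8^r\log^7 n}.$$

*Proof.* Suppose $p$ is smaller. Since $p\ge1$, taking $c$ small forces $n$ to be large. Let $d$ be the power of two with $n/8<d\le n/4$, and put $\ell=4p+1\le5p$.

We have $w=512q^2L^3$, $\kappa w=8192q^3L^4$ and $q^3=8^r$. Therefore

$$\kappa w\ell=O(cn),\qquad qw\ell S=O(cn^2),\qquad \ell wL^4=O(ck),$$

with absolute implied constants. For small enough $c$, both inequalities in (1) hold, and $C\ell wL^4\le k/2$. The first inequality in (1) also gives $2w\ell\le d$.

Lemma 4 now gives a table family with at most $2d+k/2\le n$ nodes and depth at most $k$. Pad it to $n$ nodes with isolated nodes of a new label. On this family the algorithm computes the answer of the walk with probability at least $2/3$, contradicting Lemma 2. ∎

Taking $k=n$ gives the bound in the abstract. For $S=n\operatorname{polylog}n$ and $r=O(\log\log n)$, it matches Proposition 1 up to a polylogarithmic factor. With $S=n^{2-\varepsilon}$ for a fixed $0<\varepsilon\le1$, and $o(\log n)$ sorts, $n^{\varepsilon-o(1)}$ passes are still necessary.

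## 4. Indexes and Related Settings

### 4.1 The $A(k)$-index

The blocks of the $A(k)$-index are the classes of $\approx^k$ in the graph with its edges reversed. On XML trees, the cost in [13] is essentially that of sorting the label traces. On general graphs, the algorithm of [14] reads the edges at each of the $k$ levels.

**Corollary 1.** *For every $1\le k\le n$, computing the $A(k)$-index with $S=O(n^2/k)$ bits and $r$ sorts requires $\Omega\bigl(k/(8^r\log^7n)\bigr)$ passes. With $O(n\log n)$ bits and no sorts, $k$ scans suffice.*

*Proof.* On graphs of depth at most $k$, the relations $\approx^k$ and $\approx$ agree. Reverse the edges and apply Theorem 1. The upper bound follows as in Proposition 1. ∎

### 4.2 DAGs without a topological order

Two published results show that the near-linear bound is caused by cycles, and not merely by the absence of a given topological order.

Directed reachability can be solved with high probability in $n^{1/2+o(1)}$ passes and $n^{1+o(1)}$ bits [4]. Schudy [19] reduces topological sorting to $O(\log^2n)$ rounds of multi-source reachability on disjoint induced subgraphs. A scan can select the edges of these subgraphs using a table of nodes.

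So a topological order of any DAG can be found in $n^{1/2+o(1)}$ scans. One sort and the single scan of Proposition 1 then give its bisimulation partition.

### 4.3 Communication

Near-linear pass bounds are usually derived from a quadratic communication bound. That route is closed here, because the algorithm can order the edges by parent.

**Proposition 2.** *Suppose two players know the labels, and each node's complete list of children is held by one of them. They can compute the bisimulation partition with high probability using $O(n\log^2n)$ bits of communication.*

*Proof.* The players announce who holds which node. They maintain a common partition, starting from the labels. A *splitter* is a pair of blocks $(A,B)$ such that some, but not all, nodes of $A$ have a child in $B$.

If a player's own nodes exhibit a splitter, that player announces it. Otherwise, each player has one well-defined bit for each pair $(A,B)$ such that both hold a node of $A$: whether their nodes in $A$ have a child in $B$. Binary search with fingerprints finds a pair on which they disagree, or establishes that no splitter exists. This costs $O(\log^2n)$ bits.

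Given a splitter, they exchange counts and list the smaller of the two new blocks. There are fewer than $n$ splits, and each node is listed at most $\log n$ times. When no splitter remains, the partition is the bisimulation partition. ∎

This protocol uses many rounds, and necessarily so. Give each player half of the row cells and all other data, and apply the proof of Lemma 2 with $r=0$. That proof uses only that each message depends on one side. It follows that a protocol with messages of at most $S$ bits needs $\Omega(\min\{n,n^2/S\}/\log^7n)$ rounds.

## 5. Concluding Remarks

For sort-and-scan algorithms with nearly linear storage and $o(\log n)$ sorts, we have determined the cost of bisimulation partitioning up to a factor $n^{o(1)}$. An ordered DAG takes one scan, whereas a cyclic graph can take almost one scan per node. The same holds level by level for the $A(k)$-index.

**Future work.** Three questions remain.

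*The unrestricted I/O model.* Theorem 1 counts passes and seeks, not block transfers. Our graphs are dense, so it does not exclude an algorithm that makes about $n$ random accesses and still transfers few blocks relative to the input size. Nor does it cover algorithms that write derived files as large as the edge file. The question of [13] in that generality is not settled here.

*More sorts.* The bound becomes trivial once $r$ reaches about $\tfrac13\log n$. An algorithm that changes the order at every pass resembles an oblivious branching program. Polynomially superlinear time–space trade-offs for explicit decision problems are a long-standing open problem for those programs (see [8]).

*Deterministic graphs.* Our gadgets depend on a node having many children whose classes are compared as a set. We do not know whether deterministic automata with cycles can be minimized at nearly the cost of sorting.
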